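\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\resx}{\widetilde{X}}
\newcommand{\resb}{\widetilde{B}}
\newcommand{\codes}{\overline{C}_B}
\newcommand{\OP}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
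\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\title{A short proof of the classification of obstructed sextic double solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of A.\,Kuznetsova says that a nodal sextic double solid with an Artin--Mumford obstruction to rationality is branched along a symmetric determinantal surface of one of four types. We give a shorter proof. Its main step is a count of quintics through an even set of nodes, and it does not use the classification of even sets of nodes on sextics.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. M.\,Artin and D.\,Mumford~\cite{AM} observed that a smooth projective variety with torsion in its third integral cohomology group is not stably rational, and they found such torsion on resolutions of certain nodal quartic double solids. S.\,Endrass~\cite{Endrass} determined all nodal quartics for which this happens. For sextics, examples were constructed in~\cite{IKP} and~\cite{Beauville16}, and the classification is due to A.\,Kuznetsova~\cite{Kuz}. The purpose of this paper is to give a simpler proof of her theorem.

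\begin{notation}
Let $B=\{f=0\}\subset\p^3=\p(V)$ be a nodal sextic with set of nodes~$\Sigma$. Let $X=\{y^2=f\}$ be the double solid and $\resx$ its blow up at the nodes. The proper transform $\resb\subset\resx$ of $\{y=0\}$ is the minimal resolution $\sigma\colon\resb\to B$. Over a point $p\in\Sigma$ we have a quadric $Q_p\cong\p^1\times\p^1$ in $\resx$ and the curve $E_p=Q_p\cap\resb$ of bidegree $(1,1)$. We write $H$ for the pull-back of a plane and $T_2(\resx)$ for the $2$-torsion subgroup of $H^3(\resx,\mathbb{Z})$.
\end{notation}

\begin{defin}
Let $\delta\in\{0,1\}$. A subset $w\subset\Sigma$ is \emph{$\delta/2$-even} if $\delta H+\sum_{p\in w}E_p$ is divisible by $2$ in $\Pic(\resb)$. The sets of both kinds are called \emph{even}; they form a subspace $\codes\subset\FF^{\Sigma}$. A non-empty even set is \emph{minimal} if it has no other non-empty even subset.
\end{defin}

\begin{theorem}[{\cite[Theorem 1.12]{Kuz}}]\label{main}
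Let $B$ be a nodal sextic with $T_2(\resx)\ne0$. Then there are a $\delta/2$-even set $w$ and an injective symmetric morphism $\Phi\colon\E^\vee(-6-\delta)\to\E$ on $\p^3$ such that $B=\{\det\Phi=0\}$, the corank $2$ scheme of $\Phi$ is $w$, and one of the following holds:
\begin{align*}
 \E&=\OP(-3)^{\oplus3}\oplus\OP(-2), & \delta&=1, & |w|&=31;\\
 \E&=\OP(-2)^{\oplus3}, & \delta&=0, & |w|&=32;\\
 \E&=\OP(-3)^{\oplus6}, & \delta&=1, & |w|&=35;\\
 \E&=\Omega^1(-1)\oplus\OP(-2), & \delta&=0, & |w|&=40.
\end{align*}
\end{theorem}

As in \cite{Kuz}, we begin by finding a minimal even set $w$ which imposes independent conditions on quintics. For $\delta=1$, the proof in \cite{Kuz} then considers a four-parameter list of possible bundles~$\E$. It resolves the ideal of $w$ by tensor constructions on $\E$, computes their cohomology, and excludes parameters case by case with two spectral sequences. For $\delta=0$, it quotes the classification of F.\,Catanese and F.\,Tonoli~\cite{CT}.

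We replace the first argument by one inequality. Suppose that $\delta=1$ and that the sheaf $\F$ associated with $w$ has intermediate cohomology. Then products of sections of $\F$ give at least $53-|w|$ independent quintics through $w$, and the partial derivatives of $f$ give four more. But there are only $56-|w|$. For $\delta=0$, the Riemann--Roch formula and linear algebra suffice. This also takes care of some special sextics which are absent from the list used in~\cite{Kuz}; see Section~\ref{sect_discussion}.

Besides standard facts, we use two general results which are also used in \cite{Kuz}: the formula of Clemens and Endrass for $T_2(\resx)$, and a special case of the theorem of G.\,Casnati and F.\,Catanese on symmetric resolutions. They are stated below as Theorems~\ref{thm_CE} and~\ref{thm_CC}. Other results on determinantal representations of $1/2$-even sets on sextics, which we do not need, can be found in \cite{Cetal} and~\cite{Cho}.

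Section~\ref{sect_CC} recalls the sheaf $\F$ and its resolution. In Section~\ref{sect_minimal} we study its sections of small degree, and in Section~\ref{sect_defect} we choose the set $w$. The count of quintics is made in Section~\ref{sect_count}. Theorem~\ref{main} is proved in Section~\ref{sect_proof}, and Section~\ref{sect_discussion} contains an example.

\section{The Casnati--Catanese resolution}\label{sect_CC}

\subsection{The sheaf $\F$}
The facts in this subsection are standard; see \cite{Catanese} and \cite[Sections 0, 1, 3]{CC}. Fix a non-empty $\delta/2$-even set $w$. The surface $\resb$ is simply connected, so there is a unique class $D$ with $2D=\delta H+\sum_{p\in w}E_p$. Put
\[
 \F=\sigma_*\OP_{\resb}(-D),\qquad M_n=H^0(\F(n)),\qquad M=\bigoplus_n M_n,\qquad H^1_*(\F)=\bigoplus_n H^1(\F(n)).
\]
The sheaf $\F$ is reflexive of rank one on $B$, and $R^1\sigma_*\OP_{\resb}(-D)=0$. There is a commutative multiplication $\F\otimes\F\to\OP_B(-\delta)$ which identifies $\F(\delta)$ with $\sHom(\F,\OP_B)$. Locally analytically on $\p^3$, the sheaf $\F$ is the cokernel of the matrix
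\begin{equation}\label{eq_local}
 A=(f)\ \text{ at points of }B\setminus w,\qquad
 A=\begin{pmatrix} z_3&-z_2\\-z_2&z_1\end{pmatrix}\ \text{ at points of }w.
\end{equation}
Here the $z_i$ are local coordinates, $\det A=f$, and the generators $e_i$ of the cokernel multiply by the rule $e_ie_j=(\adj A)_{ij}$.

Thus the product of $s\in M_a$ and $t\in M_b$ is the restriction of a form of degree $a+b-\delta$ vanishing on $w$. In degrees at most $5$ this form is unique, and we denote it by $st$. Taking squares shows that $M_n=0$ for $n\leqslant0$. Note also that a rational section of $\F(n)$ with regular square is regular, since it has no poles in codimension one.

Serre duality and the Riemann--Roch formula read
\begin{gather}
 H^i(\F(n))^\vee\cong H^{2-i}(\F(2+\delta-n)),\label{eq_SD}\\
 4\chi(\F(n))=44+3(2n-\delta)(2n-\delta-4)-|w|.\label{eq_RR}
\end{gather}
If $\delta=0$, the duality pairing on $H^1(\F(1))$ is alternating, so $h^1(\F(1))$ is even. Finally, $D-nH\equiv(\frac{\delta}{2}-n)H+\frac12\sum_{p\in w}E_p$. Hence the Kawamata--Viehweg theorem and \eqref{eq_SD} give
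\begin{equation}\label{eq_KV}
 H^1(\F(n))=0\quad\text{unless }\delta\leqslant n\leqslant2.
\end{equation}

\subsection{The bundle $\E$}
A \emph{symmetric resolution} of $\F$ is an exact sequence
\[
 0\to\E^\vee(-6-\delta)\xrightarrow{\ \Phi\ }\E\to\F\to0
\]
on $\p^3$ with $\E$ locally free and $\Phi$ symmetric. Comparing Fitting ideals with \eqref{eq_local}, we see that $\det\Phi$ defines $B$ and that the corank $2$ scheme of $\Phi$ is $w$. So our task is to find a symmetric resolution with one of the four bundles of Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem 0.3 and Section 1]{CC}; see also \cite[Section 2]{CT}}]\label{thm_CC}
Assume one of the following.
\begin{enumerate}
\item $H^1_*(\F)=0$. In this case put $\E_0=0$.
\item $\delta=0$, and $H^1_*(\F)=H^1(\F(1))$ has dimension $2$. In this case put $\E_0=\Omega^1(-1)$.
\end{enumerate}
Then $\F$ has a symmetric resolution with $\E=\E_0\oplus\bigoplus_i\OP(-a_i)$, where the line bundles correspond to a minimal system of generators of the cokernel of $\bigoplus_nH^0(\E_0(n))\to M$.
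\end{theorem}

The entry of $\Phi$ indexed by the $i$-th and $j$-th line bundles has degree $6+\delta-a_i-a_j$. Since the generators are minimal, it vanishes unless this degree is positive.

\section{Minimal even sets of nodes}\label{sect_minimal}

The following lemma comes from \cite[Lemma 2]{Beauville80}; we include the short argument.

\begin{lemma}\label{lem_minimal}
If $w$ is a minimal $0$-even set, then $H^1_*(\F)=H^1(\F(1))$ and
\[
 \dim M_2=3+2\dim M_1-h^1(\F(1)).
\]
In particular, $\dim M_2$ is odd.
\end{lemma}

\begin{proof}
Let $S\to\resb$ be the double cover branched along $\sum_{p\in w}E_p$, and let $S^\circ\to B^\circ$ be its unramified part. Unramified double covers of $B^\circ$ correspond to $0$-even subsets of $w$, so the class of $S^\circ$ generates $H^1(B^\circ,\FF)\cong\FF$. Thus the first map in the Gysin sequence
\[
 H^0(B^\circ,\FF)\to H^1(B^\circ,\FF)\to H^1(S^\circ,\FF)\to H^1(B^\circ,\FF)
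\]
is onto, and $2h^1(\OP_S)=b_1(S)\leqslant b_1(S^\circ)\leqslant1$. Hence the summand $H^1(\F)$ of $H^1(\OP_S)$ vanishes. The first assertion now follows from \eqref{eq_SD} and \eqref{eq_KV}. The second is the equality $\chi(\F(2))=3+\chi(\F(1))$.
\end{proof}

The next notion is a form of Endrass's subcode $\overline{C}{}^{\,d}_B$ from \cite[Section 2]{Endrass}.

\begin{defin}
A subset of $\Sigma$ is \emph{algebraic} if it equals $\{p\mid L\cdot E_p\text{ is odd}\}$ for some $L\in\Pic(\resx)$.
\end{defin}

\begin{lemma}\label{lem_rank2}
If $\F$ has a symmetric resolution with $\E$ of rank $2$ over the complement of a finite subset of $\p^3$, then $w$ is algebraic.
\end{lemma}

\begin{proof}
We remove $\Sigma$ as well. Since $\det\Phi$ has degree $6$, we have $\det\E=\OP(-3-\delta)$, and so $\E^\vee(-6-\delta)\cong\E(-3)$. This turns the symmetric morphism $\Phi$ into a traceless morphism $\E(-3)\to\E$. After scaling, $\Phi^2=f$ by the Cayley--Hamilton theorem. Letting $y$ act by $\Phi$, we make $\E$ the direct image of a Cohen--Macaulay sheaf of rank one on a smooth open subset of $X$. This sheaf is invertible, and its restriction to $\{y=0\}$ is $\F$. Extend it to $L\in\Pic(\resx)$. Then $L|_{\resb}+D$ is an integral combination of the disjoint $(-2)$-curves $E_p$. So $L\cdot E_p$ has the parity of $D\cdot E_p$, which is odd exactly for $p\in w$.
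\end{proof}

\begin{lemma}\label{lem_small}
If $w$ is minimal and not algebraic, then $M_1=0$. If moreover $\delta=1$, then $\dim M_2\leqslant1$.
\end{lemma}

\begin{proof}
Let $s\in M_a$ be a non-zero element of least degree; we may assume that $a\leqslant1+\delta$. Put $b=3+\delta-a$ and take any $t\in M_b$. The forms $g_1=s^2$, $g_2=st$, $g_3=t^2$ satisfy $g_1g_3-g_2^2=cf$ for a constant $c$. Suppose that $c\neq0$. Then the $g_i$ have no common zero outside $\Sigma$. So, outside $\Sigma$, the pair $(s,t)$ maps the cokernel of
$\left(\begin{smallmatrix}g_3&-g_2\\-g_2&g_1\end{smallmatrix}\right)$
onto $\F$, and both sheaves are invertible on $B\setminus\Sigma$. This contradicts Lemma~\ref{lem_rank2}. Hence $c=0$.

The form $g_1$ is square-free: if $u^2$ divided it, then $s/u$ would be a section of smaller degree. Since $g_1g_3=g_2^2$, it follows that $g_1$ divides $g_2$. Thus every $t=(g_2/g_1)s$ in $M_b$ is a polynomial multiple of $s$.

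For $(\delta,a)=(1,2)$ we get $\dim M_2=1$, as required. For $(\delta,a)=(0,1)$ we get $\dim M_2=4$, contrary to Lemma~\ref{lem_minimal}. For $(\delta,a)=(1,1)$ the plane $g_1=0$ cuts out the divisor $2\dv(s)$ on~$B$, so $f=g_1h-u^2$ for a quintic $h$ and a cubic $u$. Then $t=us/g_1$ has square $h$. Hence it lies in $M_3$ and gives $c=1$, a contradiction.
\end{proof}

\section{Defect}\label{sect_defect}

For $p\in\Sigma$, let $\ev_p$ be the functional of evaluation at $p$ on the $56$-dimensional space of quintic forms. It is defined up to a non-zero scalar.

\begin{defin}
The \emph{defect} $d(w)=h^0(\I_w(5))-56+|w|$ of a set $w\subset\Sigma$ is the dimension of the space of linear relations among the $\ev_p$ with $p\in w$.
\end{defin}

\begin{theorem}[{\cite[Section 3]{Clemens}, \cite[Lemma 1.2]{Endrass}}]\label{thm_CE}
One has $\dim\codes=d(\Sigma)+\dim T_2(\resx)$.
\end{theorem}

Line bundles on $\resx$ produce relations. This idea underlies Clemens's computation of the defect (see also \cite{Werner}); here is a direct proof of the statement we need.

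\begin{lemma}\label{lem_relation}
The functionals $\ev_p$ can be scaled so that $\sum_{p\in\Sigma}(a_p-b_p)\ev_p=0$ for every $L\in\Pic(\resx)$, where $(a_p,b_p)$ is the bidegree of $L|_{Q_p}$.
\end{lemma}

\begin{proof}
The threefold $\resx$ is a divisor in the blow up of the total space of $\OP_{\p^3}(3)$ at the nodes of~$X$. Put $Q=\sum Q_p$. The conormal bundle is $N^\vee=\OP(-6H+2Q)$, and $K_{\resx}=-H+Q$. Thus $N^\vee(5H)=\OP(K_{\resx}+Q)$. Let $\theta\in H^2(N^\vee)$ be the image of $c_1(L)\in H^1(\Omega^1_{\resx})$ under the boundary map of the conormal sequence.

The restriction of $\theta$ to $Q_p$ is the image of $c_1(L|_{Q_p})$ under the analogous map for $Q_p\subset\p^3$. That map kills the class of bidegree $(1,1)$. It is onto $H^2(N^\vee|_{Q_p})\cong\CC$, because $H^2(\Omega^1_{\p^3}|_{Q_p})=0$. So $\theta|_{Q_p}=(a_p-b_p)\theta_p$, where $\theta_p\neq0$ does not depend on $L$. Now consider the exact sequence
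\[
 H^2(\resx,K_{\resx}+Q)\to\bigoplus_pH^2(Q_p,K_{Q_p})\to H^3(\resx,K_{\resx})=\CC.
\]
Its second map is bijective on each summand by Serre duality. For a quintic $g$, let $\ev_p(g)\in\CC$ be the image of $g\theta_p$; this is a non-zero multiple of evaluation at $p$. Applying both maps to $g\theta$ gives the relation.
\end{proof}

The following proposition refines \cite[Corollary 4.10]{Kuz} and uses the same linear algebra.

\begin{proposition}\label{prop_choice}
If $T_2(\resx)\neq0$, then there is a minimal even set $w$ which is not algebraic and has $d(w)=0$.
\end{proposition}

\begin{proof}
Let $K\subset\CC^\Sigma$ be the space of relations among the scaled $\ev_p$. The algebraic sets form a subspace $\Lambda\subset\FF^\Sigma$. Since $L\cdot E_p=a_p+b_p$, Lemma~\ref{lem_relation} shows that each of them is the reduction modulo $2$ of an integral vector in $K$. Choose $Z_0\subset\Sigma$ such that the projection $\Lambda\to\FF^{Z_0}$ is bijective. The lifts of a basis of $\Lambda$ have odd determinant in the coordinates $Z_0$, so $K\to\CC^{Z_0}$ is onto. Enlarge $Z_0$ to a set $Z$ such that $K\to\CC^Z$ is bijective.

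By Theorem~\ref{thm_CE} we have $|Z|=d(\Sigma)<\dim\codes$. So some non-empty even set is disjoint from $Z$, and we may take it minimal. Such a set does not belong to $\Lambda$ and supports no non-zero vector of $K$.
\end{proof}

\section{Quintics through a $1/2$-even set of nodes}\label{sect_count}

Throughout this section $\delta=1$. We prove the main step of the paper.

\begin{proposition}\label{prop_ACM}
If $\dim M_2\leqslant1$ and $d(w)=0$, then $H^1_*(\F)=0$.
\end{proposition}

Let $P\subset H^0(\I_w(5))$ be the span of the products $st$ with $s\in M_a$ and $t\in M_{6-a}$. The derivatives $\partial_vf$, where $v\in V$, also lie in $H^0(\I_w(5))$. To compare them with $P$ we use the Atiyah extension \cite{Atiyah}, and the fact that a commutator of matrices has trace zero.

\begin{lemma}\label{lem_polar}
If $\partial_vf\in P$ for some $v\neq0$, then $H^1_*(\F)=0$.
\end{lemma}

\begin{proof}
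Write $\partial=\partial_v$. We pull everything back to $U=V\setminus\{0\}$ without changing notation. Then the twists disappear, $H^0(U,\F)=M$, and $H^1(U,\F)=H^1_*(\F)$ is finite-dimensional. The groups $H^1(U,\OP)$, $H^2(U,\OP)$ and $H^1(U,\OP_B)$ vanish. After rescaling by units, the local description \eqref{eq_local} remains valid. By polarization we can write $\partial f=s_1^2+\dots+s_r^2$ on $B$, with possibly inhomogeneous $s_i\in M$.

The sequence $0\to\OP\xrightarrow{f}\OP\to\OP_B\to0$ identifies $\sExt^1(\F,\OP)$ with $\sHom(\F,\OP_B)=\F$. Since $\adj A\cdot A=f$, the generator $e_i$ corresponds to the $i$-th coordinate function on the source of $A$. As $\F$ has projective dimension one, we also get $\sExt^1(\F,\F)=\F\otimes\F$. Moreover, $\sHom(\F,\OP)=0$ and $\sHom(\F,\F)=\OP_B$, so
\[
 \Ext^1(\F,\OP)=M,\qquad \Ext^1(\F,\F)\subset H^0(U,\F\otimes\F).
\]

Let $\J$ be $\F\oplus\F$ with the module structure $g\cdot(s,t)=(gs,\,gt+(\partial g)s)$. It is an extension of $\F$ by $\F$. Lifting each $e_i$ to $(e_i,0)$, we see that its class is locally $\sum(\partial A_{ij})\,e_i\otimes e_j$. This is a symmetric tensor whose image in $\OP_B$ is $\tr(\adj A\cdot\partial A)=\partial f$.

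The multiplication $S^2\F\to\OP_B$ is injective. This is clear outside $w$. At a point of $w$, the relations among $z_1,z_2,z_3$ in $\OP_B$ are generated by the Koszul relations and by $(z_3,-z_2,0)$. All of these hold among $e_1^2,e_1e_2,e_2^2$ in $S^2\F$, because $z_3e_1=z_2e_2$ and $z_2e_1=z_1e_2$. We conclude that the class of $\J$ is $\sum s_i\otimes s_i$.

In other words, $\J$ is the push-out of the extension
\[
 0\to\OP^{\oplus r}\to\G\xrightarrow{\ \pi\ }\F\to0
\]
with class $(s_1,\dots,s_r)$ along the map $(s_1,\dots,s_r)\colon\OP^{\oplus r}\to\F$. So there is an $\OP$-linear map $(\pi,\nabla)\colon\G\to\J$. If $x$ is a linear form with $\partial x=1$, then the $\CC$-linear map $\nabla\colon\G\to\F$ satisfies $\nabla x-x\nabla=\pi$. Now $\pi$ is bijective on $H^1$, so on $H^1(U,\F)$ we have $[\nabla\pi^{-1},x]=\mathrm{id}$. Taking traces gives $\dim H^1(U,\F)=0$.
\end{proof}

Next we bound $P$ from below. The middle step of the proof is the classical description of pencils of small degree on a plane curve, which goes back to M.\,Noether.

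\begin{lemma}\label{lem_products}
If $M_2=0$, then $\dim P\geqslant4\dim M_3-6$.
\end{lemma}

\begin{proof}
The tensors $s_1\cdot s_2-s_3\cdot s_4$ in $S^2M_3$ are those of rank at most $4$. They form a closed cone of dimension at least $4\dim M_3-6$. So it suffices to show that this cone meets the kernel of $S^2M_3\to P$ only at zero.

Suppose that it meets the kernel in a non-zero tensor. Then no $s_i$ is zero, and $s_1$ is proportional to neither $s_3$ nor $s_4$. The divisor of zeros $C$ of the function $s_1/s_3=s_4/s_2$ is contained in both $\dv(s_1)$ and $\dv(s_4)$. Thus $\F(3)\cong\OP_B(C+C')$, where both Weil divisors $C$ and $C'$ move in pencils. Their degrees add up to $15$, so after exchanging them we may assume that $\deg C\leqslant7$. Remove the fixed part of a pencil in $|C|$ and take the Stein factorization, whose base is $\p^1$ because $\resb$ is regular. Transferring the remainder to $C'$, we may assume that $C$ is an integral curve which moves in a pencil without fixed components.

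A general plane meets $C$ in a set $\Gamma$ of at most $7$ points, which moves in a base point free pencil on a smooth plane sextic. By Riemann--Roch, a cubic through all but one of the points of $\Gamma$ contains $\Gamma$. Fix $x\in\Gamma$, and number the other points so that those on any one line through $x$ are consecutive. If every such line contained at most three of them, we could join the points $i$ and $i+3$ for $i=1,2,3$, using general points in place of missing ones. This would give a cubic through $\Gamma\setminus\{x\}$ which misses $x$. So each point of $\Gamma$ lies on a line containing at least five points of $\Gamma$. Two such lines would contain nine points, so $\Gamma$ is collinear. Hence $C$ is a plane curve, of degree $5$ or $6$.

If $\deg C=6$, then $\F(2)\cong\OP_B(C')$ has a section, a contradiction. Otherwise $C+\ell\sim H$ for a line $\ell\subset B$, and $\F(2)\cong\OP_B(C'-\ell)$. Some partial derivative of $f$ is non-zero on $\ell$, so $\ell$ contains $n\leqslant5$ nodes. Its proper transform is a $(-4)$-curve, so $\ell^2=-4+n/2$ on $B$. Therefore $C'\cdot\ell=3/2+\ell^2\leqslant0$. A member of $|C'|$ through a general point of $\ell$ must then contain $\ell$, and again $M_2\neq0$.
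\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_ACM}]
Assume that $H^1_*(\F)\neq0$. By \eqref{eq_SD} and \eqref{eq_KV}, this means that $H^1(\F(2))\neq0$. Since $\dim M_2\leqslant1$, we have $M_1=0$, and so $H^2(\F(n))=0$ for $n\geqslant2$. Formula \eqref{eq_RR} gives
\[
 4\chi(\F(2))=35-|w|,\qquad4\chi(\F(3))=59-|w|,\qquad4\chi(\F(4))=107-|w|.
\]
If $M_2=0$, then Lemma~\ref{lem_products} gives $\dim P\geqslant4\chi(\F(3))-6=53-|w|$. If $M_2=\CC s$ with $s\ne0$, then $\chi(\F(2))\leqslant0$, so $|w|\geqslant35$ and
\[
 \dim P\geqslant\dim sM_4\geqslant\tfrac14(107-|w|)\geqslant53-|w|.
\]
In both cases Lemma~\ref{lem_polar} yields $h^0(\I_w(5))\geqslant\dim P+4\geqslant57-|w|$, that is, $d(w)\geqslant1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect_proof}

It remains to read off the bundles.

\begin{proposition}\label{prop_half}
Let $w$ be a minimal non-algebraic $1/2$-even set with $d(w)=0$. Then $\F$ has a symmetric resolution, either with $\E=\OP(-3)^{\oplus6}$ and $|w|=35$, or with $\E=\OP(-3)^{\oplus3}\oplus\OP(-2)$ and $|w|=31$.
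\end{proposition}

\begin{proof}
By Lemma~\ref{lem_small}, Proposition~\ref{prop_ACM} and Theorem~\ref{thm_CC}, we may take $\E=\bigoplus\OP(-a_i)$, where all $a_i\geqslant2$ and at most one of them equals $2$. A row of $\Phi$ with $a_i\geqslant4$ would have at most one non-zero entry, of degree one. This is impossible because $f$ is irreducible. Now $\sum(7-2a_i)=\deg f=6$ leaves the two stated bundles, and $|w|=35-4\dim M_2$ by \eqref{eq_RR}.
\end{proof}

For $\delta=0$ we regard $\Phi$ as a symmetric form on $\E^\vee(-3)$ with cokernel $\F(3)$. We will remove superfluous summands with the following observation.

\begin{lemma}\label{lem_border}
Let $\Psi$ be a symmetric form on a vector bundle $\G$, and let $\rho\colon\G\to\G'$ be a surjection of vector bundles. Then the bordered form $\left(\begin{smallmatrix}\Psi&\rho^t\\\rho&0\end{smallmatrix}\right)$ on $\G\oplus\G'^\vee$ and the restriction of $\Psi$ to $\Ker\rho$ have isomorphic cokernels.
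\end{lemma}

\begin{proof}
Both cokernels are $\G^\vee/\bigl(\Psi(\Ker\rho)+\rho^t(\G'^\vee)\bigr)$.
\end{proof}

The first case in the next proof is modelled on the treatment of quartics in \cite[Section~3]{CC}. The second uses the classical pencil of quadrics of a quadratic line complex.

\begin{proposition}\label{prop_zero}
Let $w$ be a minimal non-algebraic $0$-even set. Then $\F$ has a symmetric resolution, either with $\E=\OP(-2)^{\oplus3}$ and $|w|=32$, or with $\E=\Omega^1(-1)\oplus\OP(-2)$ and $|w|=40$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem_minimal} and~\ref{lem_small} give $M_1=0$ and $\dim M_2=3-h^1(\F(1))$. So the even number $h^1(\F(1))$ is $0$ or $2$, and $|w|=32+4h^1(\F(1))$ by \eqref{eq_RR}. Also $H^1(\F(2))=H^2(\F(1))=0$. Thus $\F$ is $3$-regular, and $M$ is generated in degrees $2$ and $3$. Since $H^0(\Omega^1(1))=0$, Theorem~\ref{thm_CC} gives a symmetric resolution whose bundle is the required one plus $\OP(-3)^{\oplus j}$ for some $j\geqslant0$.

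\smallskip
\emph{The case $|w|=32$.} Here $\Phi=\left(\begin{smallmatrix}\Psi&\rho^t\\\rho&0\end{smallmatrix}\right)$, where $\rho$ is a $j\times3$ matrix of linear forms. Suppose that $j\geqslant2$. The $2\times2$ minors of two rows of $\rho$ vanish along a curve. By Laplace expansion, $f$ lies in the square of the ideal they generate. So $B$ is singular along a curve, which is false. Suppose that $j=1$. In the same way $B$ is singular at the zeros of $\rho$, so $\rho$ is surjective outside $\Sigma$. Then $w$ is algebraic by Lemmas~\ref{lem_border} and~\ref{lem_rank2}. Hence $j=0$.

\smallskip
\emph{The case $|w|=40$.} Here $\Phi$ is a form on $\T\oplus\OP(-1)$, where $\T=T_{\p^3}(-2)\oplus\OP^{\oplus j}$. Put $W=\Lambda^2V\oplus\CC^j$. The Euler sequence gives an exact sequence
\[
 0\to\T\to W\otimes\OP\xrightarrow{\ \rho\ }\Omega^1(2)\to0,\qquad \T_x=(x\wedge V)\oplus\CC^j.
\]
Let $\omega$ be the Pl\"ucker form on $\Lambda^2V$, extended by zero to $W$. It vanishes on $\T$.

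The form $\Phi$ extends to $(W\otimes\OP)\oplus\OP(-1)$. Indeed, its blocks involving $T_{\p^3}(-2)$ lie in $H^0((S^2\Omega^1)(4))$, $H^0(\Omega^1(2))$ and $H^0(\Omega^1(3))$. These are irreducible $\mathrm{SL}(V)$-modules by the Borel--Weil theorem, so the non-zero equivariant restriction maps to them are onto. Thus $\Phi$ is the restriction of each of the forms
\[
 \Phi_\lambda=\begin{pmatrix}\Psi+\lambda\omega&b\\b^t&c\end{pmatrix},\qquad\lambda\in\CC,
\]
where $\Psi$ is a constant form on $W$, $b$ is a column of linear forms, and $c$ is a quadratic form.

Suppose that $\Psi+\lambda\omega$ is non-degenerate for some $\lambda$. Border $\Phi_\lambda$ by $(\rho,0)$ as in Lemma~\ref{lem_border}, and split off the non-degenerate summand $W\otimes\OP$. What remains is a symmetric form on $\OP(-1)\oplus T_{\p^3}(-2)$ with cokernel $\F(3)$. This is the required resolution.

Otherwise, choose $0\neq u_\lambda\in\Ker(\Psi+\lambda\omega)$ for every $\lambda$. These vectors are pairwise $\omega$-orthogonal, so all but finitely many of them are $\omega$-isotropic. For such a $\lambda$, the component of $u_\lambda$ in $\Lambda^2V$ is decomposable or zero. Hence $u_\lambda\in\T_x$ for all $x$ on some line. Choose a point $x_\lambda$ of this line at which the linear form $b^tu_\lambda$ vanishes. Then $u_\lambda\in\Ker\Phi(x_\lambda)$.

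Let $\mm$ be the maximal ideal of $x_\lambda$, and extend $u_\lambda$ to a local section $u_\lambda+\epsilon$ of $\T$ with $\epsilon(x_\lambda)=0$. In a local frame starting with this section, the first row and column of $\Phi$ lie in~$\mm$, and $\Phi_{11}=(\Psi+\lambda\omega)(\epsilon,\epsilon)\in\mm^2$. So $\det\Phi\in\mm^2$, that is, $x_\lambda\in\Sigma$. If $\Ker\Phi(x_\lambda)$ had dimension at least $2$, we could take the second row and column in $\mm$ as well. Then $\det\Phi$ would be a multiple of $\Phi_{12}^2$ modulo $\mm^3$, which is impossible at a node. So $u_\lambda$ spans $\Ker\Phi(x_\lambda)$.

Since $\Sigma$ is finite, $u_\lambda$ and $u_\mu$ are proportional for some $\lambda\neq\mu$. Then $u_\lambda$ lies in $\Ker\Psi$ and in $\Ker\omega=\CC^j$. So it lies in $\Ker\Phi(x)$ at every zero $x$ of $b^tu_\lambda$, and $B$ contains a plane. This contradiction completes the proof.
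\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $w$ by Proposition~\ref{prop_choice}. Apply Proposition~\ref{prop_half} if $w$ is $1/2$-even, and Proposition~\ref{prop_zero} if it is $0$-even.
\end{proof}

\section{Discussion}\label{sect_discussion}

\subsection*{Why zero defect is not enough}
The list in \cite[Theorem 1.7]{Kuz}, which is taken from \cite{CT}, assigns the bundle $\OP(-2)^{\oplus3}$ to every $0$-even set of $32$ nodes. For special sextics an additional summand is needed. The following example, which is not used above, explains why we chose $w$ to be non-algebraic.

Let $\Phi=\left(\begin{smallmatrix}\Psi&\rho^t\\\rho&0\end{smallmatrix}\right)$, where $\rho=(x_1,x_2,x_3)$ and $\Psi$ is a general symmetric $3\times3$ matrix of quadratic forms. The sextic $\det\Phi=-\rho(\adj\Psi)\rho^t$ has a node at $p=(1:0:0:0)$, where $\Phi$ has corank one. Outside $p$, the forms $\Psi|_{\Ker\rho}$ generate the bundle of symmetric forms on $\Ker\rho$. By Bertini's theorem, the other singular points are therefore nodes at which $\Phi$ has corank two. They form a $0$-even set $w$ with $\F=\Coker\Phi$ (see \cite[Section 2]{CT}), where $\E=\OP(-2)^{\oplus3}\oplus\OP(-3)$. Since $\chi(\F(1))=0$, we have $|w|=32$. But $M_2$ does not generate $\F(2)$ at $p$, so $\F$ is not a quotient of $\OP(-2)^{\oplus3}$.

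This set has $d(w)=0$: the resolution of $\I_w(5)$ in \cite[Lemma 5.3]{Kuz} consists of three sums of line bundles, of which the leftmost is $\OP(-3)^{\oplus3}\oplus\OP(-2)^{\oplus3}$. On the other hand, $w$ is algebraic by Lemmas~\ref{lem_border} and~\ref{lem_rank2}, so Proposition~\ref{prop_choice} never selects it.

\begin{thebibliography}{Kuz19}

\bibitem[AM72]{AM}
M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[Ati57]{Atiyah}
M.~F.~Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Bea80]{Beauville80}
A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\p^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 207--215.

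\bibitem[Bea16]{Beauville16}
A.~Beauville, \emph{A very general sextic double solid is not stably rational}, Bull. Lond. Math. Soc. \textbf{48} (2016), 321--324.

\bibitem[CC97]{CC}
G.~Casnati and F.~Catanese, \emph{Even sets of nodes are bundle symmetric}, J. Differential Geom. \textbf{47} (1997), 237--256; erratum, \textbf{50} (1998), 415.

\bibitem[Cat81]{Catanese}
F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63} (1981), 433--465.

\bibitem[Cat22]{Cetal}
F.~Catanese et al., \emph{Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem[CT07]{CT}
F.~Catanese and F.~Tonoli, \emph{Even sets of nodes on sextic surfaces}, J. Eur. Math. Soc. \textbf{9} (2007), 705--737.

\bibitem[Cho26]{Cho}
Y.~Cho, \emph{Maximally nodal sextic surfaces and linear determinantal representations}, arXiv:2604.20114.

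\bibitem[Cle83]{Clemens}
C.~H.~Clemens, \emph{Double solids}, Adv. Math. \textbf{47} (1983), 107--230.

\bibitem[End99]{Endrass}
S.~Endrass, \emph{On the divisor class group of double solids}, Manuscripta Math. \textbf{99} (1999), 341--358.

\bibitem[IKP14]{IKP}
A.~Iliev, L.~Katzarkov and V.~Przyjalkowski, \emph{Double solids, categories and non-rationality}, Proc. Edinb. Math. Soc. (2) \textbf{57} (2014), 145--173.

\bibitem[Kuz19]{Kuz}
A.~Kuznetsova, \emph{Non-rational sextic double solids}, arXiv:1901.05055; also listed as \emph{Sextic double solids with Artin--Mumford obstructions to rationality}. All references are to the version of January 2019.

\bibitem[Wer22]{Werner}
J.~Werner, \emph{Small resolutions of special three-dimensional varieties}, English translation by S.~Venter and N.~Addington, arXiv:2208.01383.

\end{thebibliography}

\end{document}
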